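\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\Sph}{\mathbb{S}^2}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Exact Higgs field of a system of scalarly charged particles\\
and the law of their interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Exact static solutions of the scalar field equation with the Higgs potential
are constructed for any number of point charges of either sign, without
symmetry assumptions, under a smallness condition on the running charges.
The force on each charge is found with an error bound, and no charge is
treated as a test particle. The total force and torque are proved to vanish
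exactly. Two opposite charges of arbitrary strength are shown to repel each
other at small separation $r$ with the universal force
$[4\alpha r^2\ln(1/mr)]^{-1}$. Weak charges are shown to form static bound
systems which, up to scale, approximate any prescribed shape.
\end{abstract}

\section*{Introduction}

The static field of one point scalar charge with the Higgs potential was
found by Ignat'ev \cite{Ign} in the approximation linear in the deviation
from the vacuum. It was continued numerically towards the source, and the
motion of test charges in the linearized field was described. Subsequent
papers \cite{Ign2} added gravitation, still for a single centre.
Near a centre the cubic term of the equation cannot be neglected. Aviles
\cite{Aviles} showed that it weakens the Coulomb singularity by a logarithm.
Dvali, Gomez and Mukhanov \cite{DGM} interpreted this effect as a classical
running of the charge and estimated the energy of a dipole in the massless
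theory; see \cite{YN} for one charge in a massive theory. For the pure power
equation in bounded domains, positive solutions with prescribed singular sets
were constructed by Pacard \cite{Pacard}, and a gluing method in weighted
supremum norms was developed in \cite{CD}. Far from the charges the field
obeys a nonlinear Helmholtz equation. In three dimensions the constructions
of small non-radial solutions in \cite{Gut,GHSZ} require a nonlinearity of
degree at least three, whereas the Higgs potential produces a quadratic term.

The aim of the present paper is to solve the full nonlinear equation for $N$
charges and to derive their interaction from the solution. This is done in
Theorems \ref{t2}--\ref{t5}, which, to our knowledge, are new already for
$N=2$. Section 1 is preparatory. It fixes the notion of a point charge,
following \cite{Aviles,DGM}, and identifies the exact field of which the
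formula of \cite{Ign} is the asymptotics. As in \cite{Ign}, gravitation is
neglected. All results concern static fields. The vacuum of this model is a
maximum of the potential, so long-wave perturbations of it grow in time, and
no dynamical stability is claimed.

\section{Field equation with singular sources}

\subsection{Dimensionless form of the equation}

For the classical field with the potential
$V=-\frac{\alpha}{4}(\Phi^2-m^2/\alpha)^2$, $\alpha,m>0$, the equation of a
charge at rest and its linearized solution read \cite{Ign}
\begin{equation}\label{phys}
\Delta\Phi-m^2\Phi+\alpha\Phi^3=-8\pi g\,\delta(\mathbf r),\qquad
\Phi\approx\frac{m}{\sqrt\alpha}+\frac{2g}{|\mathbf r|}\cos(\sqrt2\,m|\mathbf r|).
\end{equation}
Put $\Phi=(m/\sqrt\alpha)(1+\phi)$, $x=\sqrt2\,m\mathbf r$,
$q=2\sqrt{2\alpha}\,g$, and write $r=|x|$, $\omega=x/r$. Outside the sources
we obtain
\begin{equation}\label{eq}
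\Delta\phi+\phi+f(\phi)=0,\qquad f(\phi)=\tfrac32\phi^2+\tfrac12\phi^3 .
\end{equation}
Here $\phi+f(\phi)=\cP'(\phi)$ with $\cP=\frac18\phi^2(2+\phi)^2$. The source
becomes $-4\pi q\delta(x)$, and the linearized solution becomes
$q\cos r/r$.

The $\delta$-source cannot be understood literally, for a classical reason
\cite{BV,Lions}. The equation makes sense for $\phi\in L^3_{\rm loc}$. If
$q\neq0$, the Gauss theorem gives $\bar\phi\sim q/r$ for the spherical mean
as $r\to0$, and by Jensen's inequality $|\phi|^3$ is then not integrable.
For the phantom field of \cite{Ign} all isolated singularities are even
removable \cite{BV}, so we do not consider that case.

\subsection{Running charge}

Let $\rho$ be the distance to a centre, $l>0$ a length, and
$s=\ln(l/\rho)$. The function $U=v(s)/\rho$ solves
$\Delta U+\frac12U^3=0$ if
\[
\ddot v+\dot v+\tfrac12v^3=0,
\]
where the dot denotes $d/ds$. Fix once and for all the solution with
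$v(0)=1/3$, $\dot v(0)=-1/54$. The ratio $p=-\dot v/v^3$ satisfies
\[
\dot p=\tfrac12-p+3p^2v^2,\qquad p(0)=\tfrac12 .
\]
For $0<v\le1/3$ the right side is positive at $p=1/2$ and negative at $p=1$.
Hence $1/2\le p\le1$ for all $s\ge0$. Since $(v^{-2})^{\textstyle\cdot}=2p$,
we have $9+s\le v^{-2}\le9+2s$. The equation for $p$ then gives
$p=\frac12+O(1/s)$. Thus,
\begin{equation}\label{run}
\tfrac12v^3\le-\dot v\le v^3,\qquad v^{-2}=s+O(\ln s)\quad(s\to\infty).
\end{equation}

We say that $\phi$ has a \emph{point charge} of sign $\sigma_a=\pm1$ and
length $l_a$ at $x_a$ if, as $\rho_a=|x-x_a|\to0$,
\begin{equation}\label{charge}
\phi=U_a+O(\rho_a^{-1/3}),\qquad U_a=\frac{v_a(\rho_a)}{\rho_a},\qquad
v_a(\rho)=\sigma_a\,v\Bigl(\ln\frac{l_a}{\rho}\Bigr).
\end{equation}
The number $v_a(\rho)$, defined for $\rho\le l_a$, is the \emph{running
charge} at the scale $\rho$. By \eqref{run}, the field determines
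$\sigma_a$ and $l_a$ uniquely. Also, $U_a^3$ is integrable and the flux of
$\nabla U_a$ through a shrinking sphere tends to zero. Hence
$\Delta U_a=-\frac12U_a^3$ in the sense of distributions, with no
$\delta$-term.

\subsection{Field of a single charge}

For $w=r\phi$ introduce the complex amplitude
\begin{equation}\label{amp}
\cA=(w-iw')e^{-ir},\qquad w=\re(\cA e^{ir}),\qquad \cA'=-i(w''+w)e^{-ir},
\end{equation}
where the prime is $\partial/\partial r$. In the spherically symmetric case
$w''+w=-3w^2/(2r)-w^3/(2r^2)$. Therefore
$\cA'=r^{-1}p_1(\cA,r)+r^{-2}p_2(\cA,r)$, with $p_1,p_2$ polynomial in
$\cA,\bar\cA$ and periodic in $r$. The term $p_1$ contains only the harmonics
$e^{ir},e^{-ir},e^{-3ir}$, so it has a periodic primitive $\tilde p$ in $r$.
For bounded $\cA$ and large $r$, the new unknown $\cA-\tilde p(\cA,r)/r$
obeys an equation whose right side and Lipschitz constant are $O(r^{-2})$.
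Successive approximations from infinity give, for each real $q$, exactly one
solution with $\cA\to q$, and $\cA=q+O(1/r)$. It extends to all $r>0$,
because $E=\frac12\phi'^2+\cP(\phi)\ge0$ satisfies $|E'|\le4E/r$.

Near the centre put $s=-\ln r$. Then
\[
\ddot w+\dot w+\tfrac12w^3=-\tfrac32e^{-s}w^2-e^{-2s}w .
\]
The function $E_1=1+\frac12\dot w^2+\frac18w^4$ satisfies
$\dot E_1\le-\dot w^2+Ce^{-s}E_1$. So $w$ and its first three derivatives are
bounded, and $\dot w\in L^2$. Consequently $\dot w\to0$, $\ddot w\to0$, and
$w\to0$.

Define the odd function $\Gamma$ by $\dot v=\Gamma(v)$. It satisfies
$\Gamma\Gamma'+\Gamma+\frac12v^3=0$, and $\Gamma'=-1+1/(2p)\to0$ as $v\to0$.
For $z=\dot w-\Gamma(w)$ we find $\dot z=-(1+\Gamma'(w))z+O(e^{-s})$, whence
$z=O(e^{-2s/3})$. For large $s$ the equation
\[
y(s)=-\int_s^\infty\bigl[z+\Gamma(w)-\Gamma(w-y)\bigr]ds
\]
is solved by contraction in the norm $\sup e^{2s/3}|y|$. The function
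$\tilde w=w-y$ obeys $\dot{\tilde w}=\Gamma(\tilde w)$, so it is either
$\pm v(s+s_0)$ or zero. In the first case \eqref{charge} holds. In the second
$\phi=O(r^{-1/3})$, and the singularity is removable. We have obtained

\begin{theorem}\label{t1}
For every real $q$, equation \eqref{eq} has exactly one spherically symmetric
solution on $r>0$ with $\cA\to q$. It equals $q\cos r/r+O(r^{-2})$ at
infinity. At the centre it is either regular or has a point charge
\eqref{charge}.
\end{theorem}

\section{Scalar field of a system of point charges}

Let all charges lie in the ball $r\le D$, where $D\ge1$. Put
\[
R=3D+2,\qquad B=\{r<R+2\},\qquad K=\{R-1<r<R+1\}.
\]
All functions are real, except for amplitudes.

\subsection{Condition at infinity}

Let $L=-\Delta_{\Sph}$, and let $\|\cdot\|_k$ be the norm
$\|(1+L)^{k/2}\cdot\|_{L^2(\Sph)}$ of $H^k(\Sph)$. We use the embedding
$H^2(\Sph)\subset C(\Sph)$ and the standard product estimates
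\begin{equation}\label{alg}
\|uw\|_2\le C\|u\|_2\|w\|_2,\qquad
\|uw\|_4\le C(\|u\|_4\|w\|_2+\|u\|_2\|w\|_4).
\end{equation}
For $w(r,\omega)$, $r\ge R$, define
\[
[w]=\sup_{r\ge R}\bigl(\|w\|_2+\|w'\|_2\bigr)+
\Bigl(\int_R^\infty\bigl(\|w''+w\|_2^2+r^{-4}\|w\|_4^2\bigr)dr\Bigr)^{1/2}.
\]
Let $X$ be the Banach space of functions with $[w]<\infty$ whose amplitude
\eqref{amp} satisfies the \emph{standing-wave condition}
\begin{equation}\label{stand}
\cA(r,\cdot)\to A\ \text{ in }H^2(\Sph)\quad(r\to\infty),\qquad
A(-\omega)=\overline{A(\omega)} .
\end{equation}

This condition extends the choice of the cosine in \eqref{phys} to
non-spherical fields; compare the real solutions of \cite{EW}. Indeed, let
$G(x)=\cos r/(4\pi r)$. For $|y|\le R-\frac12$, the function
$re^{i(|x-y|-r)}/|x-y|$ is smooth in $(1/r,\omega,y)$ up to $1/r=0$, where it
equals $e^{-i\omega\cdot y}$. Hence
\begin{equation}\label{kernel}
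y\mapsto rG(x-y)\ \text{ is a bounded continuous map into }X,\qquad
|y|\le R-\tfrac12 .
\end{equation}

The spherical harmonic components of an entire solution of $(\Delta+1)u=0$
have $ru\sim c\sin(r-\ell\pi/2)$. This is compatible with \eqref{stand} only
for $c=0$. Thus the equation $-(\Delta+1)u=h$ has at most one solution with
$ru\in X$. We denote it by $\cR h$.

\subsection{Linear equation}

For $h$ supported in $r\ge1$ put
$\|h\|_Y^2=\int r^4\|h(r,\cdot)\|_2^2\,dr$. Let us prove that $\cR h$ exists
and
\begin{equation}\label{lin}
\|\cR h\|_{H^2(B)}+[r\cR h]\le C\|h\|_Y .
\end{equation}
We use the Agmon--Hörmander estimate \cite{AH}. It states that convolution
with $e^{\pm ir}/(4\pi r)$, and hence with $G$, extends by continuity with
the bound
\begin{equation}\label{AH}
\|G*z\|_{L^2(r<t)}\le Ct^{1/2}\sum_{j\ge0}2^{j/2}\|z\|_{L^2(\Omega_j)},
\qquad t\ge1,
\end{equation}
where $\Omega_0=\{r<1\}$ and $\Omega_j=\{2^{j-1}\le r<2^j\}$.

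First let $h=r^{-1}h_0(r)Y(\omega)$, where $Y$ is a normalized real spherical
harmonic of degree $\ell$. Put $\lambda=\ell(\ell+1)$, $n=\ell+1$ and
$M=\|rh\|_{L^2(\mathbb R^3)}$. Then $u=G*h=r^{-1}w(r)Y$, and
\begin{equation}\label{ode}
w''+w=\lambda r^{-2}w-h_0 .
\end{equation}
The resolvent identity gives $u=z+2G*z$ with $z=(1-\Delta)^{-1}h$. By the
Fourier transform,
$\|z\|_{H^2}+\|rz\|_{L^2}+\|r\nabla z\|_{L^2}\le CM$. Since
$\sqrt\lambda\,\|z\|_{L^2}\le\|r\nabla z\|_{L^2}$, it follows that
$\|(r+n)z\|_{L^2}\le CM$. By the Cauchy--Schwarz inequality the sum in
\eqref{AH} is then at most $Cn^{-1/2}M$. Adding the interior elliptic
estimate on unit balls, we get
\begin{equation}\label{gain}
\|u\|_{H^2(r<t)}\le C\bigl(1+\sqrt{t/n}\,\bigr)M,\qquad t\ge1 .
\end{equation}

Let $t_0=R+2n$. On $R<r<t_0$ apply \eqref{gain} with $t=t_0$ and the
pointwise bound $r^{-2}|Lu|\le C(|\nabla^2u|+|\nabla u|)$. On the intervals
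$(2^kt_0,2^{k+1}t_0)$ apply \eqref{gain} to $u$ itself; their contributions
to $\|n^2r^{-2}w\|_{L^2}$ are $O(2^{-3k/2}M)$. Together with \eqref{ode} this
yields
\[
\|n^2r^{-2}w\|_{L^2(R,\infty)}+\|w''+w\|_{L^2(R,\infty)}\le CM .
\]
On $(R,t_0)$ both $w$ and $w''$ have $L^2$ norm $O(M)$, so
$|w|+|w'|\le CM$ there. For $r\ge t_0$ the function $k^2=1-\lambda/r^2$ is
nondecreasing and at least $3/4$. Hence $E=w^2+w'^2/k^2$ obeys
$E'\le C|h_0|\sqrt E$. As $\int|h_0|\,dr\le M$, the bound $|w|+|w'|\le CM$
holds for all $r\ge R$.

The constants do not depend on $\ell$. Multiplying these bounds by
$1+\lambda$, squaring, and summing over the harmonics, we obtain \eqref{lin}
for $u=G*h$. Condition \eqref{stand} holds for smooth compactly supported
$h$ by the expansion of the kernel given above. It extends to all $h$ by
density and the uniform bound just proved. So $G*h=\cR h$.

\subsection{Quadratic term}

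Let $\chi(r)$ be a smooth cutoff equal to $0$ for $r\le R$ and to $1$ for
$r\ge R+1$. For $w_j\in X$, the cubic source $\chi w_1w_2w_3/r^3$ has
$Y$-norm at most $C[w_1][w_2][w_3]$ by \eqref{alg}. The quadratic source
$h=\chi w_1w_2/r^2$ generally has infinite $Y$-norm. Nevertheless,
\begin{equation}\label{quad}
\|\cR h\|_{H^2(B)}+[r\cR h]\le C[w_1][w_2].
\end{equation}
The reason is that its leading part oscillates with the non-resonant
frequencies $0$ and $\pm2$. We remove that part explicitly, as in the method
of normal forms \cite{Shatah}.

Normalize $[w_1]=[w_2]=1$. Write $L^2_r$ for $L^2((R,\infty);H^2(\Sph))$, and
for complex $c(r,\omega)$ put
\[
\langle c\rangle=\sup_{r\ge R}\bigl(\|c\|_2+\|c'\|_2\bigr)
+\|c'\|_{L^2_r}+\|c''\|_{L^2_r}+\|r^{-2}(1+L)c\|_{L^2_r}.
\]
By \eqref{alg}, $\langle c\tilde c\rangle\le C\langle c\rangle\langle\tilde
c\rangle$. Take $\kappa\in C_0^\infty(0,1)$ with $\int\kappa=1$ and average
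the amplitudes of $w_1,w_2$:
\[
c_j(r)=\int\kappa(t)\cA_j(r+t)\,dt
=\int\bigl(2\kappa+i\kappa'\bigr)(t)\,w_j(r+t)e^{-i(r+t)}dt .
\]
By \eqref{amp}, $\cA_j$ is bounded in $H^2(\Sph)$ and $\cA_j'\in L^2_r$. The
first expression therefore controls $c_j$, $c_j'$, $c_j''$ and
$\cA_j-c_j$, and the second controls $r^{-2}(1+L)c_j$. We get
$\langle c_j\rangle+\|\cA_j-c_j\|_{L^2_r}\le C$. Consequently,
\[
w_1w_2=b_0+\re(b_2e^{2ir})+\varrho,\qquad
b_0=\tfrac12\re(c_1\bar c_2),\quad b_2=\tfrac12c_1c_2,
\]
with $\langle b_0\rangle+\langle b_2\rangle+\|\varrho\|_{L^2_r}\le C$. Put
\[
w_*=\frac{\chi}{r}\Bigl(-b_0+\frac13\re(b_2e^{2ir})\Bigr),\qquad
u_*=\frac{w_*}{r}.
\]
Then $w_*\in X$ with $A=0$, and $\|u_*\|_{H^2(B)}+[w_*]\le C$. In
\[
r^2\bigl(h+(\Delta+1)u_*\bigr)=\chi w_1w_2+r\bigl(w_*''+w_*-r^{-2}Lw_*\bigr)
\]
the terms $b_0$ and $b_2e^{2ir}$ cancel. What remains is a combination, with
bounded coefficients, of $\varrho$, $b_k'$, $b_k''$, $b_k/r$ and $Lb_k/r^2$,
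all of which are bounded in $L^2_r$. Thus
$\|h+(\Delta+1)u_*\|_Y\le C$. Now $\cR h=u_*+\cR(h+(\Delta+1)u_*)$, and
\eqref{quad} follows from \eqref{lin}.

\subsection{First approximation}

Consider $N$ charges $(\sigma_a,l_a)$ at points $x_a$ such that
\begin{equation}\label{conf}
|x_a|\le d,\qquad |x_a-x_b|\ge\theta d\quad(a\ne b),\qquad 0<d\le D,
\end{equation}
where $0<\theta\le1$ and $d\le l_a$. From now on constants depend only on
$N,\theta,D$, and \emph{not on the size $d$}. We measure the charges at the
scale of the system:
\[
q_a=v_a(d),\qquad \epsilon=\max_a|q_a|,\qquad Q=\sum_aq_a,\qquad
\Lambda=1+\ln(D/d).
\]
Let $\zeta$ be a smooth cutoff equal to $1$ on $[0,\frac12]$ and to $0$ on
$[1,\infty)$, and let $\zeta_a=\zeta(\rho_a/d)$. Put
\begin{equation}\label{phi0}
\phi^L=\sum_aq_a\frac{\cos\rho_a}{\rho_a},\qquad
\phi^0=\phi^L+\sum_a\zeta_a\frac{v_a(\rho_a)-q_a}{\rho_a}.
\end{equation}
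Near $x_a$ the difference $\phi^0-U_a$ is a Lipschitz function. For
$\rho_a\le d$, \eqref{run} gives $|v_a|\le\epsilon$,
$|\rho_av_a'|\le\epsilon^3$ and $|v_a-q_a|\le\epsilon^3\ln(d/\rho_a)$. Hence,
in the sense of distributions,
\begin{equation}\label{res}
(\Delta+1)\phi^0=\sum_a\bigl(-\tfrac12\zeta_aU_a^3+e_a\bigr),\qquad
|e_a|\le C\epsilon^3d^{-1}\rho_a^{-2},
\end{equation}
with $e_a$ supported in $\rho_a\le d$. For $\phi=\phi^0+\psi$ we must solve
\begin{equation}\label{fix}
\psi=\cR J(\psi),\qquad J(\psi)=f(\phi^0+\psi)+(\Delta+1)\phi^0 .
\end{equation}

With $\rho=\min_a\rho_a$, introduce the weights
\[
W=\frac1{\rho^{1/3}(\rho+d)^{2/3}},\qquad Z=\frac{d}{\rho(\rho+d)},\qquad
S=Z^2W .
\]
Note that $W,Z\le1/\rho$, and that $W$ is bounded below in $B$. We seek
$\psi$ continuous outside the points $x_a$, with $r\psi\in X$ and finite norm
\[
\|\psi\|=\sup_B\frac{|\psi|}{W}+\|\psi\|_{\rm ext},\qquad
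\|\psi\|_{\rm ext}=\|\psi\|_{H^2(K)}+[r\psi].
\]

For $r\le3d$ we have $|\phi^0|\le C\epsilon/\rho$. For $r\ge3d$ in $B$ we
have $\phi^0=Q\cos r/r+O(\epsilon d/r^2)$. With \eqref{kernel} this gives
\begin{equation}\label{size}
|\phi^0|\le C(\epsilon Z+|Q|W)\ \text{ in }B,\qquad
\|\phi^0\|_{\rm ext}\le C\epsilon .
\end{equation}
If $\rho_a\le\theta d/2$, then $\phi^0-U_a=O(\epsilon/d)$. Hence for
$r\le3d$
\[
\Bigl|(\phi^0)^3-\sum_a\zeta_aU_a^3\Bigr|+\sum_a|e_a|
\le C\epsilon^3d^{-1}\rho^{-2}\le C\epsilon^3S .
\]
For $r\ge3d$ the right side of \eqref{res} vanishes and $Z^3\le CS$. Thus in
$B$, whenever $\|\psi_1\|,\|\psi_2\|\le\tau\le1$,
\begin{align}
|J(0)|&\le C\bigl(\epsilon^2\rho^{-2}+\epsilon^3S+|Q|^3W^3\bigr),\label{J0}\\
|J(\psi_1)-J(\psi_2)|&\le C\bigl((\epsilon+\tau)\rho^{-2}+\epsilon^2S
+(|Q|+\tau)^2W^3\bigr)\|\psi_1-\psi_2\|.\label{J1}
\end{align}

\subsection{Exact solution}

Let $Ih(x)=\int_B|h(y)|\,|x-y|^{-1}dy$. Each of $\rho^{-2}$, $S$, $W^3$ is
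majorized by a sum of radial functions centred at the charges. The Newton
potential of a radial function $h$ at distance $t$ is
$4\pi\int h(u)u^2du/\max(u,t)$. Evaluating these integrals, we find in $B$
\begin{equation}\label{pot}
I(\rho^{-2})+I(S)\le CW,\qquad
I(W^3)\le C\ln(2+\rho/d)\,W\le C\Lambda W .
\end{equation}
Also $\int_B(\rho^{-2}+S)\le C$ and $\int_BW^3\le C\Lambda$.

Write $1=\chi_1+\chi_2+\chi$, where $\chi_1(r)$ is smooth, equals $1$ for
$r\le R-1$, and vanishes for $r\ge R-\frac12$. If
$|h|\le k_1\rho^{-2}+k_2S+k_3W^3$, then $\cR(\chi_1h)=G*(\chi_1h)$ satisfies
\[
\|\cR(\chi_1h)\|\le C(k_1+k_2+\Lambda k_3).
\]
Indeed, the supremum term of the norm is bounded by \eqref{pot}, and the
$X$-norm by \eqref{kernel} and the $L^1$ bounds. The $H^2(K)$ norm is bounded
by the interior elliptic estimate, since all weights are bounded for
$R-2<r<R+2$.

On the supports of $\chi_2$ and $\chi$ we have $J(\psi)=f(\phi^0+\psi)$. The
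term $\chi_2J$ is estimated by \eqref{lin}, because $H^2(K)$ is an algebra.
The term $\chi J$ is estimated by \eqref{quad} and, for its cubic part, by
\eqref{lin}. These two terms contribute $O(\epsilon^2)$ at $\psi=0$, and
$O(\epsilon+\tau)$ to the Lipschitz constant. Altogether, \eqref{J0} and
\eqref{J1} give
\begin{align*}
\|\cR J(0)\|&\le C_1(\epsilon^2+|Q|^3\Lambda),\\
\|\cR J(\psi_1)-\cR J(\psi_2)\|&\le
C_1\bigl(\epsilon+\tau+(|Q|+\tau)^2\Lambda\bigr)\|\psi_1-\psi_2\|.
\end{align*}

Choose $\delta\le1$ with $C_1(2\delta+4\delta^2)\le\frac12$, and then
$\eta\le\delta$ with $C_1(\eta+\eta^3)\le\delta/2$. Assume that
\begin{equation}\label{small}
\epsilon+(|Q|+\epsilon^2)\sqrt\Lambda\le\eta .
\end{equation}
Then $\cR J$ maps the ball of radius $\tau=\delta\Lambda^{-1/2}$ into itself
and is a contraction with constant $1/2$. Its fixed point gives a solution of
\eqref{eq}, which is smooth outside the charges by elliptic regularity.
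Conversely, any solution outside the charges with $\psi$ in this ball obeys
\eqref{fix}, since $\psi=O(\rho^{-1/3})$ cannot produce a term supported at
$x_a$. This proves

\begin{theorem}\label{t2}
For any $N,\theta,D$ there are $\eta,\delta,C>0$ with the following property.
Under conditions \eqref{conf} and \eqref{small}, equation \eqref{eq} has a
solution $\phi$ which is smooth outside the points $x_a$, has the prescribed
point charges \eqref{charge} at these points, and satisfies the standing-wave
condition \eqref{stand}. It obeys
\[
\|\phi-\phi^0\|\le C(\epsilon^2+|Q|^3\Lambda),
\]
and it is the only such solution with
$\|\phi-\phi^0\|\le\delta\Lambda^{-1/2}$. In particular,
$|\phi-\phi^L|\le C(\epsilon^2+|Q|^3\Lambda)/r$ for $r\ge R$.
\end{theorem}

We need two further properties of this solution. First, $\|\psi\|\le
C\epsilon$ by \eqref{small}, so \eqref{J0} and \eqref{J1} give
$|J(\psi)|\le C(\epsilon^2\rho^{-2}+\epsilon^3S+\epsilon^3W^3)$. For $r\le3d$
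the logarithm in \eqref{pot} is bounded, and \eqref{fix} yields
$|\psi|\le C\epsilon^2W$ there. Hence
$|\Delta\psi|\le C\epsilon^2d^{-2/3}\rho^{-7/3}$ in the same region. The
interior gradient estimate on balls of radius $\rho_a/2$ now gives
\begin{equation}\label{near}
|\psi|+\rho_a|\nabla\psi|\le C\epsilon^2d^{-2/3}\rho_a^{-1/3},\qquad
\rho_a\le\theta d/4 .
\end{equation}

Second, for fixed $d$ and $q_a$ the solution depends continuously on the
positions. The iterates $\psi_0=0$, $\psi_{k+1}=\cR J(\psi_k)$ converge at a
rate independent of the positions. Suppose that $\psi_k$ depends on them
continuously, both locally uniformly outside the charges and in
$\|\cdot\|_{\rm ext}$. By \eqref{J0} and \eqref{J1} the sources
$\chi_1J(\psi_k)$ are uniformly integrable, so they also vary continuously in
$L^1$. The estimates above then give the same continuity for $\psi_{k+1}$. It
passes to the limit $\psi$, and by elliptic regularity to $\nabla\psi$
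outside the charges.

\section{Forces between scalar charges}

\subsection{Conservation laws}

The spatial part of the field energy--momentum tensor of \cite{Ign} is
$m^4T_{ij}/(4\pi\alpha)$, where
\[
T_{ij}=\partial_i\phi\,\partial_j\phi
-\delta_{ij}\bigl(\tfrac12|\nabla\phi|^2-\cP(\phi)\bigr).
\]
By \eqref{eq}, $\partial_jT_{ij}=0$ outside the charges. We define the force
on a charge through the momentum flux, as is usual for nonlinear fields
\cite{AKS}; in geometry such fluxes are the Pohozaev invariants
\cite{KMPS}. Thus
\begin{equation}\label{force}
F_a^i=-\frac1{4\pi}\oint T_{ij}n_j\,dS,
\end{equation}
where the integral is over any sphere enclosing $x_a$ and no other charge,
and $n$ is the outward normal. The force is finite and needs no subtraction.
In the original units it equals $m^2F_a/(2\alpha)$.

On a large sphere, the bound on $[r\phi]$ gives, in $L^1(\Sph)$,
\[
r^2T_{ij}\omega_j=\tfrac12\omega_i(w'^2+w^2)+O(1/r)\to\tfrac12\omega_i|A|^2 .
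\]
By \eqref{stand} the limit is odd in $\omega$. Hence $\sum_aF_a=0$.

Let $\Omega=x\times\nabla$. The flux of angular momentum through the same
sphere is
\[
\int(w'-w/r)\,\Omega w\,d\omega
=\frac12\,\mathrm{Im}\int\bar\cA\,\Omega\cA\,d\omega
\to\frac12\,\mathrm{Im}\int\bar A\,\Omega A\,d\omega .
\]
The substitution $\omega\to-\omega$ turns the last integral into its complex
conjugate, so the limit is zero.

It remains to consider the flux of angular momentum about $x_a$ through the
sphere $\rho_a=t$. With $\psi_a=\phi-U_a$ it equals
\[
\oint\bigl((x-x_a)\times\nabla\psi_a\bigr)(U_a'+\partial_n\psi_a)\,dS .
\]
The term with $U_a'$ integrates to zero. The other is $O(t^{1/3})$ as
$t\to0$, by \eqref{near}. Since $T_{ij}$ is symmetric, the angular momentum
current is conserved, and we conclude that $\sum_ax_a\times F_a=0$.

\subsection{Force law}

Evaluate \eqref{force} on the sphere $\rho_a=\theta d/4$. There, by
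\eqref{phi0} and \eqref{near},
\[
|\phi^L|+d|\nabla\phi^L|\le C\epsilon/d,\qquad
|\phi-\phi^L|+d|\nabla(\phi-\phi^L)|\le C\epsilon^2/d .
\]
So $T_{ij}$ differs by $O(\epsilon^3/d^4)$ from the tensor of the linear
theory, in which $\phi$ is replaced by $\phi^L$ and $\cP$ by
$\frac12(\phi^L)^2$.

Split $\phi^L=q_a\cos\rho_a/\rho_a+\phi_{\rm e}$. The part of the linear
tensor quadratic in $q_a$ has zero flux by symmetry. The part quadratic in
$\phi_{\rm e}$ is divergence-free inside the sphere. The mixed part has
divergence $-4\pi q_a\delta(x-x_a)\nabla\phi_{\rm e}$, and so contributes
$q_a\nabla\phi_{\rm e}(x_a)$ to the force. We arrive at

\begin{theorem}\label{t3}
For the solution of Theorem \ref{t2}, the identities
\begin{equation}\label{cons}
\sum_aF_a=0,\qquad \sum_ax_a\times F_a=0
\end{equation}
hold exactly. Moreover, uniformly under \eqref{conf} and \eqref{small},
\begin{equation}\label{law}
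F_a=\sum_{b\ne a}q_aq_b\,\nabla_{x_a}\frac{\cos|x_a-x_b|}{|x_a-x_b|}
+O\Bigl(\frac{\epsilon^3}{d^2}\Bigr),\qquad q_a=v_a(d).
\end{equation}
\end{theorem}

The leading term is even in the charges, so it does not depend on the sign
convention for the source in \eqref{phys}.

\subsection{Small distances}

Let the lengths $l_a$ be arbitrary, and let the numbers of positive and
negative charges be equal. Take $D=1$ and $x_a=d\,y_a$, with fixed distinct
points $|y_a|\le1$. As $d\to0$, \eqref{run} gives
\[
q_a=\sigma_a\Lambda^{-1/2}\bigl(1+O(\Lambda^{-1}\ln\Lambda)\bigr),\qquad
|q_a|-|q_b|=O(\Lambda^{-3/2}),
\]
where the constants now also depend on the $l_a$. Hence
$Q=O(\Lambda^{-3/2})$, and the left side of \eqref{small} is
$O(\Lambda^{-1/2})$. The smallness condition therefore holds automatically
for small $d$. Since $\nabla[(\cos\rho-1)/\rho]$ is bounded, \eqref{law}
yields

\begin{theorem}\label{t4}
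Let $\sum_a\sigma_a=0$. For arbitrary lengths $l_a$ and all sufficiently
small $d$, the exact field of the charges at $x_a=d\,y_a$ exists, and
\[
F_a=-\frac1{d^2\ln(1/d)}\Bigl[\,\sum_{b\ne a}\sigma_a\sigma_b
\frac{y_a-y_b}{|y_a-y_b|^3}+O\bigl((\ln(1/d))^{-1/2}\bigr)\Bigr].
\]
In particular, in the original units two opposite charges at separation
$r_{12}\to0$ repel each other with the force
\begin{equation}\label{univ}
\frac{1+o(1)}{4\alpha\,r_{12}^2\,\ln\bigl(1/(mr_{12})\bigr)} .
\end{equation}
\end{theorem}

The strengths of the charges have dropped out of the leading term. This is
the asymptotic freedom of \cite{DGM}, established here for the force in an
exact two-centre field.

\subsection{Bound systems}

Fix nonzero numbers $\hat q_a$, and take charges with $v_a(1)=\mu\hat q_a$,
where $\mu>0$ is small. On any compact set of configurations without
collisions we may take $d=D$ fixed. Then $q_a=\mu\hat q_a+O(\mu^3)$,
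condition \eqref{small} holds for small $\mu$, and the forces are continuous
in the positions. By \eqref{law},
\begin{equation}\label{E}
F_a=-\mu^2\nabla_{x_a}\cE+O(\mu^3),\qquad
\cE=-\sum_{a<b}\hat q_a\hat q_b\frac{\cos|x_a-x_b|}{|x_a-x_b|}.
\end{equation}

For $N=2$, \eqref{cons} shows that $F_1=-F_2$ is directed along the line of
centres. The leading term changes sign at every positive root of
$\tan\rho=-1/\rho$, and these roots are simple. So for small $\mu$ there is
an exact equilibrium at a separation within $O(\mu)$ of any given root.

Now let $N\ge2$ be arbitrary, and let $y=(y_1,\dots,y_N)$ be a prescribed
shape. Put $y_{ab}=|y_a-y_b|$ and $n_{ab}=(y_a-y_b)/y_{ab}$. The functions
$y_{ab}$ are analytic away from collisions. They are linearly independent,
because each is non-smooth on its own collision set. Thus, after an
arbitrarily small change of $y$, we may assume that the points are in general
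position and that the numbers $y_{ab}$ are rationally independent. By
Kronecker's theorem there is a sequence $t\to\infty$ along which
$\cos(ty_{ab})\to\mathrm{sign}(\hat q_a\hat q_b)$ for all pairs at once.
Along this sequence, in $C^1$ on bounded sets of $z\in\mathbb R^{3N}$,
\[
t\,\cE(ty+z)\to\cE_\infty(z)=-\sum_{a<b}\frac{|\hat q_a\hat q_b|}{y_{ab}}
\cos\bigl(n_{ab}\cdot(z_a-z_b)\bigr).
\]

The point $z=0$ is a minimum of $\cE_\infty$. Its Hessian is nonnegative and
vanishes exactly on those $z$ which preserve all distances to first order.
For points in general position these $z$ form the space $\cT$ of vectors
$(\xi(y_1),\dots,\xi(y_N))$, with $\xi$ a Euclidean Killing vector. Hence
there is $\tau_0>0$ such that $z\cdot\nabla\cE_\infty>0$ for
$z\in\cT^\perp$, $|z|=\tau_0$.

Fix a large $t$ from the sequence, and then take $\mu$ small. By \eqref{E},
the vector $F=(F_1,\dots,F_N)$ at $x=ty+z$ satisfies $z\cdot F<0$ on this
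sphere. By Brouwer's theorem, the projection of $F$ onto $\cT^\perp$ vanishes
at some $z\in\cT^\perp$ with $|z|<\tau_0$. At that point $F_a=\xi(y_a)$ for a
Killing vector $\xi$, which can be chosen with $|\nabla\xi|\le C(y)|F|$. The
field $x\mapsto\xi(x/t)$ is also a Killing vector, so \eqref{cons} gives
\[
0=\sum_aF_a\cdot\xi(y_a+z_a/t)=|F|^2\bigl(1+O(\tau_0/t)\bigr).
\]
For large $t$ this forces $F=0$. We have proved

\begin{theorem}\label{t5}
Let nonzero $\hat q_1,\dots,\hat q_N$, distinct points $y_1,\dots,y_N$ and
$\gamma>0$ be given. There is $t>0$ such that, for every sufficiently small
$\mu>0$, equation \eqref{eq} has an exact solution satisfying \eqref{stand},
with point charges $v_a(1)=\mu\hat q_a$ at points $x_a$, for which
\[
|x_a/t-y_a|<\gamma,\qquad F_a=0\qquad(a=1,\dots,N).
\]
\end{theorem}

\section*{Conclusion}

The following results have been established.

\medskip\noindent
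1. For every value of the charge, the linearized field of \cite{Ign} is the
far field of exactly one spherically symmetric solution of the nonlinear
equation.

\medskip\noindent
2. The exact field of any number of point charges of either sign is
constructed under condition \eqref{small}. It is locally unique, and its
deviation from the explicit field \eqref{phi0} is bounded uniformly in the
size of the system.

\medskip\noindent
3. The forces are finite, obey the exact conservation laws \eqref{cons}, and
are given by \eqref{law}, with the charges taken at the scale of the system.

\medskip\noindent
4. Opposite charges of arbitrary strength obey the universal law
\eqref{univ} at small distances.

\medskip\noindent
5. Weak charges with arbitrary signs and ratios have exact equilibria
approximating, up to scale, any prescribed shape.

\medskip
Thus, in the weak-field regime the interaction of scalarly charged particles
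follows from the nonlinear field equation itself, without the test-particle
approximation. Condition \eqref{small} leaves out strong charges at moderate
separations, as well as very compact systems with unequal numbers of positive
and negative charges. The many-centre problem in these cases remains open.

\end{document}
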